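\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{a4wide}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Retr}{\operatorname{Re\,tr}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix} #1 \end{smallmatrix}\right)}
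\newcommand{\qa}[3]{\left(\frac{#1, #2}{#3}\right)}
\newcommand{\FA}{\textup{FA}\xspace}
\newcommand{\HFA}{\textup{HFA}\xspace}
\newcommand{\FR}{\textup{F$\mathbb{R}$}\xspace}
\newcommand{\KT}{\textup{(T)}\xspace}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Serre's property FA for units in integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all finite groups $G$ for which the unit group $\UU(\Z G)$ of the integral group ring has Serre's property FA. This happens exactly when $G$ is a cut group which maps neither onto one of eight small groups nor onto a member of an explicit infinite family, and then $\UU(\Z G)$ also fixes a point in every action on a real tree. No finite list of forbidden quotients suffices. This is in contrast with the characterization of hereditary property FA, or equivalently of Kazhdan's property (T), by B\"achle, Janssens, Jespers, Kiefer and Temmerman. Their question whether $\UU(\Z G)$ can have property FA without having it hereditarily receives a positive answer, the smallest example being $G=\SL(2,3)$.

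The proof locates the image of $\UU(\Z G)$ in the exceptional components of $\Q G$. It is bounded from above by congruence conditions, which yield amalgamated products, and from below by means of strong approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Since the work of Higman \cite{Higman}, the unit group $\UU(\Z G)$ has been a principal tool for finding out what the ring $\Z G$ remembers of $G$. This motivates the search for unit theorems \cite{Kleinert}, which relate the structure of the arithmetic group $\UU(\Z G)$ to that of $G$. One of the first things to ask about the structure of an infinite group is whether it splits, as a non-trivial amalgamated product or as an HNN extension. A finitely generated group does neither if and only if it has \emph{property \FA}, that is, each of its actions without inversion on a simplicial tree fixes a vertex \cite[I.6.1]{Serre}. The analogous property for isometric actions on real trees is called \FR, and a group has \emph{property \HFA} if all of its subgroups of finite index have \FA.

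The hereditary version of the problem was solved by B\"achle, Janssens, Jespers, Kiefer and Temmerman. Recall that $G$ is a \emph{cut group} if the center of $\UU(\Z G)$ is finite. Write $G_{m,\ell}$ for the group with \textsc{SmallGroupID} $(m,\ell)$, and put
\[
\FF_0=\{\,S_3,\ D_8,\ G_{16,6},\ G_{16,13},\ Q_8\times C_3,\ G_{32,50},\ G_{96,202},\ G_{240,90}\,\}.
\]
Their main theorem \cite[Theorem 7.1 and Corollary 7.5]{BJJKT} gives the equivalences
\begin{equation}\label{eq:BJJKT}
\begin{split}
\UU(\Z G)\text{ has \HFA}&\iff \UU(\Z G)\text{ has Kazhdan's property \KT}\\
&\iff G\text{ is cut and has no quotient in }\FF_0\cup\{\SL(2,3),\,G_{384,618}\}.
\end{split}
\end{equation}
Property \FA itself is not an invariant of commensurability, and its characterization was left open. It was shown in \cite[Corollary 6.3 and Theorem 8.1]{BJJKT} that $G$ has to be cut and that quotients $S_3$ and $D_8$ are obstructions. It was asked there whether \FA can be tested on the simple components of $\Q G$ (Question 8.3), and whether it ever holds in the absence of \HFA (Question 8.5).

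Much of the later work concerns subgroups of finite index. For a cut group $G$ such that $\UU(\Z G)$ does not have \KT, amalgam decompositions up to commensurability were obtained in \cite{Dichotomy} under a mild hypothesis, which Corveleyn, Janssens and Temmerman removed by constructing free quotients of subgroups of finite index \cite{CJT}. For the full unit group, B\"achle, Maheshwary and Margolis found a cut group of order $16$ for which $\UU(\Z G)^{ab}$ is infinite \cite{BMM}. Further results on the abelianization are due to Janssens, Jespers and Schnabel \cite{JJS}.

In this paper property \FA is decided for every finite group. The answer involves a new family of groups. For $r\geq1$ let
\[
X_r=\{(x_1,\dots,x_{r+2})\in Q_8^{\,r+2}\mid x_1\cdots x_{r+2}=\pm1\}\rtimes(C_3\times C_2),
\]
where $C_3$ acts on every coordinate as it does in $\SL(2,3)=Q_8\rtimes C_3$, and $C_2$ interchanges the first two coordinates. The order of $X_r$ is $3\cdot2^{3r+5}$. Put $\FF=\FF_0\cup\{X_1,X_2,X_3,\dots\}$.

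\begin{maintheorem}\label{thm:A}
For a finite group $G$ the following properties are equivalent:
\begin{enumerate}
\item $\UU(\Z G)$ has property \FR,
\item $\UU(\Z G)$ has property \FA,
\item $G$ is cut and $\UU(\Z G)$ is not a non-trivial amalgamated product,
\item $G$ is cut and has no quotient in $\FF$.
\end{enumerate}
\end{maintheorem}

The infinite list cannot be shortened.

\begin{maintheorem}\label{thm:B}
All groups in $\FF$ are cut, and none of them is a quotient of another. In particular, among cut groups, property \FA for $\UU(\Z G)$ is not characterized by finitely many forbidden quotients.
\end{maintheorem}

Together with \eqref{eq:BJJKT} we get a trichotomy.

\begin{maincorollary}\label{cor:C}
Let $G$ be a cut group. Then exactly one of the following holds:
\begin{enumerate}
\item $\UU(\Z G)$ has property \KT,
\item $\UU(\Z G)$ has property \FR, but not property \HFA,
\item $\UU(\Z G)$ is a non-trivial amalgamated product.
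\end{enumerate}
Case \textup{(3)} occurs if and only if $G$ has a quotient in $\FF$. Case \textup{(2)} occurs if and only if $G$ has no quotient in $\FF$ and maps onto $\SL(2,3)$ or $G_{384,618}$. In particular it occurs for these two groups.
\end{maincorollary}

Thus \cite[Question 8.5]{BJJKT} has a positive answer. On the other hand, if $G$ is supersolvable or metabelian, then \FA and \KT are equivalent for $\UU(\Z G)$. The groups $X_r$ give a negative answer to both parts of \cite[Question 8.3]{BJJKT}, see Corollary~\ref{cor:components}. Along the way we also answer \cite[Question 5.9]{BJJKT} in the negative, see Remark~\ref{rem:O5}.

By Lemma~\ref{lem:subdirect}, the problem comes down to the image of $\UU(\Z G)$ in each exceptional component of $\Q G$. This image depends on $G$, and not just on the image of $G$ in the component. In Section~\ref{sec:amalgam} we bound it from above. For most groups in $\FF$ the resulting congruences force the translates of a hyperplane in hyperbolic space to be disjoint. The idea of separating hyperplanes by congruence conditions goes back to Millson \cite{Millson}. It was developed by Lubotzky \cite{Lubotzky}, and applied in \cite{BJJKT,CJT} to subgroups of finite index. For $G_{240,90}$ the obstruction comes instead from $K_1(\Z G)$. In Section~\ref{sec:image} we bound the image from below: it contains one of two linear groups for which property \FR is proved in Section~\ref{sec:FR}. The main results are deduced in Section~\ref{sec:main}.

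Like \eqref{eq:BJJKT}, our results rely on the table of finite groups with a faithful exceptional component, due to Eisele, Kiefer and Van Gelder \cite{EKVG} and completed in \cite[Appendix A]{BJJKT}. No other computer calculation is used.

\section{Preliminaries}

We write $(x,y)=xyx^{-1}y^{-1}$, $e_{12}(x)=\sm{1&x\\0&1}$ and $e_{21}(x)=\sm{1&0\\x&1}$. Throughout,
\[
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $\zeta\in\CC$ is a primitive third root of unity.

\subsection{Trees}
Property \FR implies \FA. It holds for finite groups, and it passes to quotients and to overgroups of finite index. An isometry of a real tree is either \emph{elliptic}, with a subtree of fixed points, or \emph{hyperbolic}, with a unique invariant line called its axis. We use the following standard facts, see \cite[I.6.5]{Serre} and \cite{CM}.
\begin{enumerate}[label=(T\arabic*)]
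\item If $x$, $y$ and $xy$ are elliptic, then $x$ and $y$ have a common fixed point.
\item Finitely many subtrees which meet pairwise have a common point.
\end{enumerate}
In particular, a finitely generated group of elliptic isometries has a fixed point. Recall also that a group which maps onto a non-trivial amalgamated product is itself one.

\begin{lemma}\label{lem:subdirect}
Let $\Gamma_1,\dots,\Gamma_m$ be finitely generated groups with property \FR. If $\Gamma$ has finite index in $\Gamma_1\times\dots\times\Gamma_m$ and projects onto each factor, then $\Gamma$ has property \FR.
\end{lemma}

\begin{proof}
By induction we may take $m=2$. The groups $N_\nu=\Gamma\cap\Gamma_\nu$ are finitely generated and normal in $\Gamma$, with $\Gamma/N_1\cong\Gamma_2$ and $\Gamma/N_2\cong\Gamma_1$. Let $\Gamma$ act on a real tree. If some $N_\nu$ has a fixed point, then $\Gamma/N_\nu$ acts on the fixed subtree of $N_\nu$ and we are done.

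Otherwise both $N_1$ and $N_2$ contain hyperbolic elements. As these groups commute, all their hyperbolic elements have the same axis $L$, and $N_1N_2$ acts on $L$ by translations. By normality $L$ is $\Gamma$-invariant. The orientation character $\chi\colon\Gamma\to\{\pm1\}$ of $L$ factors through $\Gamma_1$, and the action of $N_1$ on $L$ is a non-zero element of
\[
H^1(N_1,\R_\chi)^{\Gamma_1/N_1}\cong H^1(\Gamma_1,\R_\chi).
\]
The isomorphism holds because $\Gamma_1/N_1$ is finite. A non-zero class on the right defines an isometric action of $\Gamma_1$ on $\R$ without a fixed point, a contradiction.
\end{proof}

\subsection{Exceptional components and cut groups}\label{sub:cut}
Let $G$ be a finite group and let $e$ run through the primitive central idempotents of $\Q G$. Unit groups of orders are finitely generated, and those of two orders in the same semisimple algebra are commensurable. Hence $\UU(\Z G)$ has finite index in $\prod_e\UU(\Z G)e$, and $\UU(\Z G)e$ has finite index in $\UU(\Z Ge)$.

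We call $\Q Ge$ \emph{exceptional} if it is isomorphic to $\Ma_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$. This is type (II) in the terminology of \cite{BJJKT}. By \cite{RS}, $G$ is cut if and only if, for all $g\in G$, each generator of $\langle g\rangle$ is conjugate to $g$ or $g^{-1}$. So quotients of cut groups are cut. We need the following results from \cite{BJJKT}.

\begin{enumerate}[label=(F\arabic*)]
\item If $\UU(\Z G)^{ab}$ is finite, then $G$ is cut (Corollary 6.3).
\item If $G$ is cut and $\Q Ge$ is a division algebra, then it is a field or a definite quaternion algebra over $\Q$, and $Ge$ is cyclic or isomorphic to $Q_8$, $\SL(2,3)$ or $C_3\rtimes C_4$ (Proposition 6.12). The last of these groups maps onto $S_3$.
\item If $G$ is cut and $\Q Ge$ is not exceptional, then $\UU(\Z G)e$ has property \KT, and hence \FR (Theorem 6.9 and the proof of Corollary 7.5).
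\item If $G$ is cut, has no quotient in $\FF_0$, and $\Q Ge$ is exceptional, then $Ge$ is isomorphic to $\SL(2,3)$, $\SL(2,3)\times C_3$ or $G_{384,618}$. The ten groups in \eqref{eq:BJJKT} are cut and none is a quotient of another (read off from Appendix A).
\end{enumerate}

\subsection{Hurwitz quaternions and the groups $X_r$}\label{sub:hurwitz}
Let $\OO=\Z[i,j,\omega]$, with $\omega=\frac12(-1+i+j+k)$, be the Hurwitz order in $\HH_2=\qa{-1}{-1}{\Q}$. Its unit group is $Q_8\rtimes\langle\omega\rangle\cong\SL(2,3)$. Put $\pi=1+i$. The two-sided ideal $\PP=\pi\OO$ consists of the elements of even norm, and
\[
\PP=\{x_0+x_1i+x_2j+x_3k\mid x_\nu\in\Z,\ x_0+x_1+x_2+x_3\text{ even}\},\qquad \PP^2=2\OO.
\]
This is the root lattice $D_4$. It has covering radius $1$ and is spanned by its $24$ elements of norm $2$. These form a single orbit under left multiplication by $Q_8$ and conjugation by $\omega$. Furthermore
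\[
\overline\OO=\OO/2\OO=\F_4\oplus\F_4\pi,\qquad \F_4=\{0,1,\omega,\omega^2\},\qquad \pi^2=0,\quad \pi\xi=\xi^2\pi\ \ (\xi\in\F_4).
\]
We identify $\UU(\overline\OO)=\UU(\OO)/\{\pm1\}$ with $A_4$. Its Klein four-group is $V_4=1+\F_4\pi$.

For $m\geq1$ let $\OO^{(m)}$ be the ring of those $x\in\OO^m$ whose coordinates are congruent to each other modulo $\PP$. Its unit group is $T_m=Q_8^m\rtimes\langle\omega\rangle$. Writing $x_\nu\equiv\xi+\eta_\nu\pi$ modulo $2\OO$, we define
\[
\sigma_m\colon\OO^{(m)}\to\overline\OO,\qquad \sigma_m(x)=\xi+(\eta_1+\dots+\eta_m)\pi .
\]
Since $\pi^2=0$ in $\overline\OO$, this is a ring homomorphism. It maps $T_m$ onto $A_4$.

We regard the elements of $\OO^{(2)}$ as diagonal matrices and put $W=T_2\rtimes\langle s\rangle\leq\GL_2(\OO)$. This group has order $384$, spans $\Ma_2(\HH_2)$, and does not map onto $S_3$ since its Sylow $2$-subgroup is normal. By \cite[Appendix A]{BJJKT}, therefore, $W\cong G_{384,618}$ and $\Ma_2(\HH_2)$ is the only exceptional component of $\Q W$. Extend $\sigma_2$ to $\sigma\colon W\to A_4$ by $\sigma(s)=1$. Then $X_r$ is the fiber product
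\begin{equation}\label{eq:fiber}
X_r=\{(w,t)\in W\times T_r\mid\sigma(w)=\sigma_r(t)\}.
\end{equation}

\section{Property \FR for some linear groups of degree $2$}\label{sec:FR}

In this section we construct the two groups which will provide the fixed points. As in \cite[Section 5]{BJJKT}, triangular subgroups are treated first.

\subsection{Quaternion orders}

\begin{lemma}\label{lem:three}
Let $\OO'$ be an order in a definite quaternion algebra over $\Q$, and let $x\in\OO'$ have norm $2$. Let $T\leq\GL_2(\OO')$ be a group of diagonal matrices containing some $d=\diag(u,1)$ with $u^2\neq1$. Then $\langle T,e_{12}(x),e_{21}(-\bar x)\rangle$ has property \FR.
\end{lemma}

\begin{proof}
Let the group act on a real tree. We have $\langle T,e_{12}(x)\rangle=e_{12}(L)\rtimes T$, where $L$ is an additive subgroup of $\OO'$ and $T$ is finite. For $y\in L$, the elements $e_{12}(y)d$, $d$ and $e_{12}(y)d^2$ have finite order, because $u$ and $u^2$ are roots of unity different from $1$. By (T1), $e_{12}(y)$ is elliptic. So the finitely generated group $e_{12}(L)$ has a fixed point, and hence so does $\langle T,e_{12}(x)\rangle$. The same holds for $\langle T,e_{21}(-\bar x)\rangle$.

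The matrix $e_{12}(x)e_{21}(-\bar x)\in\SL_2(\Q(x))$ has trace $0$, hence order $4$. By (T1) its two factors have a common fixed point. Now apply (T2) to the fixed subtrees of $T$, $e_{12}(x)$ and $e_{21}(-\bar x)$.
\end{proof}

\begin{proposition}\label{prop:Delta2}
The group $\Delta_2=\langle T_2,e_{12}(\pi),e_{21}(\pi)\rangle$ has finite index in $\GL_2(\OO)$ and has property \FR.
\end{proposition}

\begin{proof}
Conjugating by $T_2$, we see that $\Delta_2$ does not change if $\pi$ is replaced, in either generator, by another element of norm $2$. So Lemma~\ref{lem:three} applies with $d=\diag(i,1)$, and $\Delta_2$ contains $e_{12}(\PP)$ and $e_{21}(\PP)$.

We show that $\Delta_2$ contains every $\gamma\in\GL_2(\OO)$ with $\gamma\equiv1\bmod\PP$. Let $a,c$ be the entries of the first column of $\gamma$. Then $|a|^2$ is odd and $|c|^2$ is even, so $|a|\neq|c|$. Suppose $c\neq0$. As $\PP$ has covering radius $1$, there are $x,y\in\PP$ with $|a+xc|\leq|c|$ and $|c+ya|\leq|a|$. Thus left multiplication by $e_{12}(x)$ or by $e_{21}(y)$ decreases $|a|^2+|c|^2$. Eventually $c=0$, and then the matrix lies in $e_{12}(\PP)T_2$.
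\end{proof}

\begin{remark}\label{rem:O5}
Let $\OO_5$ be the Euclidean maximal order of $\HH_5=\qa{-2}{-5}{\Q}$ from \cite[Remark 3.13]{BJJKT}. Its unit group is generated by $\omega_5=\frac14(2+i-k)$, of order $6$, where now $i^2=-2$. The elements $1,\omega_5,i,\omega_5i$ form a $\Z$-basis of $\OO_5$, and $\omega_5i+i\omega_5=i-1$. Hence $e_{12}(i)$, $e_{21}(i)$ and the diagonal matrices generate all elementary matrices, and therefore $\GL_2(\OO_5)$. By Lemma~\ref{lem:three}, the group $\GL_2(\OO_5)=\operatorname{GE}_2(\OO_5)$ has property \FR. So $\OO_5$ is missing from the list proposed in \cite[Question 5.9]{BJJKT}.
\end{remark}

\subsection{Eisenstein integers}
Put $R=\Z[\zeta]$. For $\nu\in\langle\zeta\rangle$ let
\[
a_\nu=\begin{pmatrix}\zeta&\nu\\0&\bar\zeta\end{pmatrix},\qquad
b_\nu=\begin{pmatrix}\bar\zeta&0\\-2\bar\nu&\zeta\end{pmatrix},\qquad\text{so that}\quad
a_\nu b_\nu=\begin{pmatrix}-1&\nu\zeta\\-2\bar\nu\bar\zeta&1\end{pmatrix}.
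\]
Direct multiplication gives
\begin{equation}\label{eq:ab}
a_\nu^3=b_\nu^3=1,\qquad(a_\nu b_\nu)^2=-1,\qquad a_1a_{\bar\zeta}a_\zeta=1,\qquad b_1b_\zeta b_{\bar\zeta}=1.
\end{equation}
In particular, each $\langle a_\nu,b_\nu\rangle$ is a binary tetrahedral group, that is, a copy of $\SL(2,3)$.

\begin{proposition}\label{prop:Delta3}
The group $\Delta_3=\langle a_\nu,b_\nu\mid\nu\in\langle\zeta\rangle\rangle$ has finite index in $\GL_2(R)$ and has property \FR.
\end{proposition}

\begin{proof}
Conjugation by $\delta=\diag(\zeta,\bar\zeta)$ permutes the six generators, so $\Delta_3$ has index at most $3$ in $\langle\Delta_3,\delta\rangle$. Since $a_\nu=e_{12}(\nu\zeta)\delta$ and $b_\nu=e_{21}(-2\bar\nu\zeta)\delta^{-1}$, the latter group contains $e_{12}(R)$ and $e_{21}(2R)$. It also contains $-1$, hence all upper triangular matrices of $\SL_2(R)$. Consider a matrix in $\SL_2(R)$ whose first column has entries $x,2y$, with $0\neq y\in R$. Every complex number is within distance $1/\sqrt3$ of $R$. So left multiplication by an element of $e_{12}(R)$ replaces $x$ by $x'\neq0$ with $|x'|^2\leq\frac43|y|^2$. After that, an element of $e_{21}(2R)$ replaces $y$ by $y'$ with $|y'|^2\leq\frac13|x'|^2<|y|^2$. By induction the matrix lies in $\langle\Delta_3,\delta\rangle$. Hence the index is finite.

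Let $\Delta_3$ act on a real tree. Choose a point $y_\nu$ fixed by the finite group $\langle a_\nu,b_\nu\rangle$, and let $m$ be the median of the three points $y_\nu$. By \eqref{eq:ab} and (T1), the three $a_\nu$ have a common fixed point $x$. Then $a_\nu$ fixes the segment $[x,y_\nu]$ pointwise. For $\nu\neq\nu'$ we have $m\in[y_\nu,y_{\nu'}]\subseteq[x,y_\nu]\cup[x,y_{\nu'}]$. So at least two of the $a_\nu$ fix $m$, and by \eqref{eq:ab} so does the third. By the same argument all $b_\nu$ fix $m$.
\end{proof}

\section{Amalgamated products for the groups in $\FF$}\label{sec:amalgam}

This section is devoted to the following result, in which $G$ need not be cut.

\begin{theorem}\label{thm:amalgam}
If a finite group $G$ maps onto a group $F\in\FF$, then $\UU(\Z G)$ is a non-trivial amalgamated product.
\end{theorem}

For each $F$ we shall choose an exceptional component $\Q Fe$. Write $\Lambda=\Z Fe$, and let $\Gamma$ be the image of $\UU(\Z G)$ in $\UU(\Lambda)$. Then $\Gamma$ has finite index in $\UU(\Lambda)$, and
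\[
\pm Fe\leq\Gamma\leq\UU(\Z F)e.
\]
It suffices to decompose $\Gamma$.

\subsection{Disjoint hyperplanes}
Suppose first that $F$ is neither $S_3$ nor $G_{240,90}$. We realize $Fe$ as a group of unitary monomial matrices over $\DD=\R$, $\CC$ or the real quaternions $\HH$, as follows (compare the presentations in \cite[Appendix B]{BJJKT}).
\[
\begin{array}{l|l|c}
F&Fe&\DD\\ \hline
D_8&\langle h,s\rangle&\R\\
G_{16,6}&\langle h,\sm{0&1\\i&0}\rangle&\CC\\
G_{16,13}&\langle h,s,i\rangle&\CC\\
Q_8\times C_3&\langle ih,is,\zeta\rangle&\CC\\
G_{32,50}&\langle h,s,i,j\rangle&\HH\\
G_{96,202}&\langle h,s,i,j,\omega\rangle&\HH\\
X_r&W&\HH
\end{array}
\]
In the last row we use the first projection in \eqref{eq:fiber}, and in the other rows $F\cong Fe$. In each case $Fe$ contains $-1$ and an antidiagonal matrix, and $\Lambda$ is a full lattice in $\Ma_2(\DD)$. This lattice is stable under the conjugate transpose $y\mapsto y^*$ and under $y\mapsto hyh$.

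On the real space of Hermitian matrices $\sm{p&z\\\bar z&q}$ over $\DD$, the quadratic form $|z|^2-pq$ has signature $(n,1)$ with $n=1+\dim_\R\DD$. Let $B$ be the associated bilinear form. The positive definite matrices $x$ with $B(x,x)=-1$ form a model of hyperbolic $n$-space. The group $\UU(\Lambda)$ acts by $x\mapsto\gamma x\gamma^*$, preserving $B$, and it has finite covolume by the theorem of Borel and Harish-Chandra \cite[Chapter 4]{PR}. We have $B(h,h)=1$, and for $\gamma=\sm{a&b\\c&d}$ the entries of $\gamma h\gamma^*$ are
\begin{equation}\label{eq:pqz}
p=|a|^2-|b|^2,\qquad q=|c|^2-|d|^2,\qquad z=a\bar c-b\bar d.
\end{equation}
Put
\[
\beta(\gamma)=B(\gamma h\gamma^*,h)=\tfrac12(p-q)=\tfrac12\Retr(h\gamma h\gamma^*).
\]
For $g\in Fe$ we have $ghg^*=\pm h$, with the minus sign when $g$ is antidiagonal. In particular $\beta(\gamma g)=\pm\beta(\gamma)$.

\begin{lemma}\label{lem:walls}
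If $|\beta(\gamma)|\geq1$ for all $\gamma\in\Gamma$, then $\Gamma$ is a non-trivial amalgamated product.
\end{lemma}

\begin{proof}
Two distinct hyperplanes of hyperbolic space, with unit normal vectors $x$ and $y$, meet only if $|B(x,y)|<1$. So the $\Gamma$-translates of the hyperplane $h^\perp$ are pairwise equal or disjoint. They form a locally finite family, since their normal vectors lie in the lattice $\Lambda h$. Hence they are the edges of a tree, whose vertices are the components of the complement of their union.

The group $\Gamma$ is transitive on the edges, and an antidiagonal element of $Fe$ reverses the edge $h^\perp$. The quotient of the barycentric subdivision is therefore a segment, and $\Gamma=\Gamma_1*_{\Gamma_0}\Gamma_2$, where $\Gamma_2$ is the stabilizer of $h^\perp$ and $[\Gamma_2:\Gamma_0]=2$. If $\Gamma_1=\Gamma_0$, then $\Gamma$ would preserve $h^\perp$. This is impossible for a group of finite covolume.
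\end{proof}

\begin{lemma}\label{lem:congruence}
Let $\gamma=\sm{a&b\\c&d}\in\GL_2(\OO)$ satisfy $\gamma\equiv1\bmod\PP$ and $b\equiv c\bmod2\OO$. Then $\beta(\gamma)$ is an odd integer.
\end{lemma}

\begin{proof}
Use \eqref{eq:pqz}. Modulo $\PP^2=2\OO$ we have $z\equiv\bar c-b\equiv\bar b+b\equiv0$, because the real part of $b\in\PP$ is an integer. From $|z|^2-pq=1$ we get $pq\equiv-1\bmod4$. Hence $p-q\equiv2\bmod4$.
\end{proof}

\begin{proposition}\label{prop:odd}
For each $F$ in the table and each $u\in\UU(\Z F)$, the number $\beta(ue)$ is an odd integer.
\end{proposition}

\begin{proof}
We are free to multiply $u$ on the right by an element of $\pm F$. Recall Higman's theorem \cite{Higman} that $\UU(\Z A)=\pm A$ if $A$ is a finite abelian group of exponent dividing $4$ or $6$.

\emph{The first five rows.} Let $g_0\in F$ be the element with $g_0e=-1$. Higman's theorem applies to $F/\langle g_0\rangle$, so we may assume $u\in1+(1-g_0)\Z F$. Then $ue=1+2y$ with $y\in\Lambda$, and
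\[
\beta(ue)=1+2\Retr(y)+2\Retr(hyhy^*).
\]
By inspection $\Retr$ takes integer values on $Fe$, hence on $\Lambda$. So $\beta(ue)$ is odd.

\emph{The group $G_{96,202}$.} Here $\Lambda=\OO+\OO h+\OO s+\OO hs$, so all its elements satisfy $b\equiv c\bmod2\OO$. The image of $F$ modulo $\PP$ is $\langle\omega,s\rangle\cong C_6$. Thus the map $\Z F\to\Ma_2(\OO/\PP)$ factors through $\Z C_6$. By Higman's theorem we may assume $ue\equiv1\bmod\PP$, and Lemma~\ref{lem:congruence} applies.

\emph{The groups $X_r$.} Here $\Lambda\subseteq\OO^{(2)}\oplus\OO^{(2)}s$. With $C_2=\langle s\rangle$, consider the ring homomorphisms
\begin{align*}
\Phi&\colon\Lambda\to\overline\OO[C_2],& x+ys&\mapsto\sigma_2(x)+\sigma_2(y)s &&(x,y\in\OO^{(2)}),\\
\Psi&\colon\Z X_r\to\OO^{(r)}[C_2],&(xs^l,t)&\mapsto ts^l &&(x\in T_2,\ t\in T_r).
\end{align*}
By \eqref{eq:fiber}, $\Phi(ue)$ is obtained by applying $\sigma_r$ to the coefficients of $\Psi(u)$.

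Let $v+v's$ be a unit of $\OO^{(r)}[C_2]$. In each coordinate both $v_\nu+v'_\nu$ and $v_\nu-v'_\nu$ are units of $\OO$, so $|v_\nu|^2+|v'_\nu|^2=1$. Hence one of $v_\nu,v'_\nu$ is zero and the other is a unit. As the $v_\nu$ are congruent modulo $\PP$, the same alternative holds for all $\nu$. This shows that $\UU(\OO^{(r)}[C_2])=T_r\times C_2=\Psi(X_r)$.

We may therefore assume $\Psi(u)=1$. Then $ue=x+ys$ with $\sigma_2(x)=1$ and $\sigma_2(y)=0$. So $x_1\equiv x_2\equiv1\bmod\PP$, while $y_1,y_2\in\PP$ are congruent modulo $2\OO$. Again Lemma~\ref{lem:congruence} applies.
\end{proof}

\subsection{The group $G_{240,90}$}
Let $F=G_{240,90}\cong\SL(2,5)\rtimes C_2$. This is a cut group with $F^{ab}\cong C_2$ and with a faithful component $\Q Fe\cong\Ma_2(\HH_5)$. We may assume that $\Lambda\subseteq\Ma_2(\OO_5)$, see \cite[Remark 6.14 and Proposition 6.15]{BJJKT}. Since $\GL_2(\OO_5)$ has property \FR by Remark~\ref{rem:O5}, we need to place $\Gamma$ in a proper subgroup.

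The prime $5$ ramifies in $\HH_5$, so $\OO_5$ maps onto $\F_{25}$. Let
\[
\psi\colon\GL_2(\OO_5)\longrightarrow\GL_2(\F_{25})\stackrel{\det}{\longrightarrow}\F_{25}^\times.
\]
Let $\E_2(\OO_5)$ be the group generated by the elementary matrices. As $\OO_5$ is Euclidean, every element of $\GL_2(\OO_5)$ lies in $\E_2(\OO_5)\diag(v,1)$ for some $v\in\UU(\OO_5)$. The group $\UU(\OO_5)\cong C_6$ has order prime to $5$, so it embeds in $\F_{25}^\times$. Hence
\begin{equation}\label{eq:psi}
\ker\psi=\E_2(\OO_5),\qquad\psi^{-1}(\{\pm1\})=\E_2(\OO_5)\rtimes\langle h\rangle.
\end{equation}

\begin{proposition}\label{prop:240}
For $F=G_{240,90}$, the group $\Gamma$ maps onto $C_2*C_2$.
\end{proposition}

\begin{proof}
We first show that $\psi(\Gamma)=\{\pm1\}$. The group $K_1(\Z F)$ is finitely generated, and its rank is that of the group of central units \cite[Corollary 9.5.10]{JdR}. So it is finite. By a theorem of Wall (\cite{Wall}, see also \cite[Theorem 7.4]{Oliver}), its torsion subgroup is $\{\pm1\}\times F^{ab}\times SK_1(\Z F)$, where $SK_1(\Z F)$ is the kernel of the map to $K_1(\Q F)$. Thus every unit of $\Z F$ is the product of an element of $\pm F$ and a unit $u$ which has determinant $1$ in all complex representations of $F$.

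The determinant of $u$ is multiplicative on short exact sequences of modules and compatible with reduction of lattices. By Brauer's theorem, the decomposition map onto the Grothendieck group of representations in characteristic $5$ is surjective \cite[Theorem 33]{SerreRep}. Hence $u$ has determinant $1$ in all representations of $F$ over $\F_{25}$, and $\psi(ue)=1$. So $\psi(\Gamma)=\psi(\pm Fe)\subseteq\{\pm1\}$. Now let $t\in F$ be a non-central involution. Then $\frac12(1+te)$ is an idempotent different from $0$ and $1$ in $\Ma_2(\OO_5\otimes\Z_5)$. The same holds for its image modulo the radical, and so $\psi(te)=-1$.

By \cite[Theorem C]{BJJKT}, the rank of $\E_2(\OO_5)^{ab}$ is $4$ minus the largest number of units in a $\Z$-basis of $\OO_5$, and so equals $2$. Choose an epimorphism $\E_2(\OO_5)\to\Z$. Since conjugation by $h$ inverts every elementary matrix, it extends to an epimorphism $\E_2(\OO_5)\rtimes\langle h\rangle\to\Z\rtimes C_2$ onto the infinite dihedral group. By \eqref{eq:psi} this map is defined on $\Gamma$. The image of $\Gamma$ has finite index and is not contained in $\Z$, so it is infinite dihedral as well.
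\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
By Lemma~\ref{lem:walls} and Propositions~\ref{prop:odd} and~\ref{prop:240}, only $F=S_3$ remains. Then $\Gamma$ has finite index in $\GL_2(\Z)=D_8*_{C_2\times C_2}D_{12}$ and contains the group $\pm S_3$ of order $12$. This group is the full stabilizer of a vertex of the Bass--Serre tree, and it is transitive on the three edges at that vertex. So the vertex has valency one in the quotient graph of $\Gamma$. Consequently $\Gamma=D_{12}*_{C_2\times C_2}\Gamma_1$ for some subgroup $\Gamma_1$. The decomposition is non-trivial as $\Gamma$ is infinite.
\end{proof}

\section{The image of $\UU(\Z G)$ in an exceptional component}\label{sec:image}

Let $f$ be the sum of the primitive central idempotents $e'$ of $\Q G$ for which $\Q Ge'$ is a division algebra, and consider the ideal
\[
J=\{x\in\Z G\mid xf=0\}.
\]
Fix a primitive central idempotent $e$ with $ef=0$, and write $\Lambda=\Z Ge$ and $\Gamma=\UU(\Z G)e$. Then $Je$ is an ideal of $\Lambda$.

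\subsection{Lifting commutators}

\begin{lemma}\label{lem:lift}
Let $x,y\in\UU(\Lambda)$ with $y\equiv1\bmod Je$. Then the commutator $(x,y)$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Put $f'=1-e-f$, and let $\mathbf H$ be the algebraic group over $\Q$ of the elements of $\Q Gf'$ with reduced norm $1$ in each component. It is a product of restrictions of scalars of groups $\SL_n(D)$ with $n\geq2$. So it is simply connected, and none of its $\Q$-simple factors is compact over $\R$. By strong approximation \cite[Theorem 7.12]{PR}, $\mathbf H(\Q)$ is dense in the group $\mathbf H(\mathbb A_{\rm fin})$ of points over the finite adeles.

By assumption, $y+f$ belongs to the order $\Z G(e+f)$. It is a unit in the larger order $\Lambda\times\Z Gf$, and hence in $\Z G(e+f)$. Units lift along epimorphisms of semilocal rings, in particular from any quotient of $\Z_pG$ to $\Z_pG$. So there are units $\tilde x,\tilde y$ of $\widehat\Z G=\prod_p\Z_pG$ with $\tilde xe=x$ and $\tilde y(e+f)=y+f$. Their commutator $w$ satisfies
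\[
we=(x,y),\qquad wf=f,\qquad wf'\in\mathbf H(\mathbb A_{\rm fin}).
\]
Thus the open set $\{v\in\mathbf H(\mathbb A_{\rm fin})\mid(x,y)+f+v\in\UU(\widehat\Z G)\}$ is not empty, and it contains some $v\in\mathbf H(\Q)$. Then $(x,y)+f+v$ lies in $\Q G\cap\UU(\widehat\Z G)=\UU(\Z G)$.
\end{proof}

\subsection{Components coming from $\SL(2,3)$}

\begin{proposition}\label{prop:SL23}
Let $G$ be cut and let $\Q Ge$ be exceptional, with $Ge$ isomorphic to $\SL(2,3)$ or $\SL(2,3)\times C_3$. Then $\Gamma$ has property \FR.
\end{proposition}

\begin{proof}
Identify $\langle a_1,b_1\rangle$ with $\UU(\OO)$, and its $\Z$-span in $\Ma_2(R)$ with $\OO$. The irreducible complex representations of degree $2$ of $\SL(2,3)\times C_3$ are the twists of the quaternionic one by linear characters, all of which have order dividing $3$. The other irreducible representations have odd degree. So we may identify $\Q Ge$ with $\Ma_2(\Q(\zeta))$ in such a way that $ge=\lambda(g)\rho(g)$, for epimorphisms $\rho\colon G\to\langle a_1,b_1\rangle$ and $\lambda\colon G\to\langle\zeta\rangle$. We claim that
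\begin{equation}\label{eq:claim}
R\PP\subseteq\Lambda\qquad\text{and}\qquad\sqrt{-3}\,R\PP\subseteq Je.
\end{equation}

Since $G$ is not the union of two proper subgroups, there is $g\in G$ with $\lambda(g)\neq1$ and $\rho(g)\notin Q_8$. We have $\PP\cdot ge=\lambda(g)\PP$ and $R=\Z+\Z\lambda(g)$. It is therefore enough to show that $\PP\subseteq\Lambda$ and $\sqrt{-3}\,\PP\subseteq Je$. The first inclusion holds because $G'e=Q_8$. For the second, choose $g_1\in G'$ with $g_1e=i$. By (F2), $g+g^{-1}$ is central in each division component of $\Q G$, since in a quaternion component it is the reduced trace of $g$. Hence $J$ contains $(g+g^{-1})g_1-g_1(g+g^{-1})$. As
\[
(g+g^{-1})e=\big(\lambda(g)-\overline{\lambda(g)}\big)\rho(g)+\overline{\lambda(g)}\tr\rho(g)
\]
and $\rho(g)=\frac12(\pm1\pm i\pm j\pm k)$, the image of this element in $\Lambda$ has the form $\sqrt{-3}\,(\pm j\pm k)$. The ideal $Je$ is stable under multiplication by $Q_8$ and under conjugation by $\UU(\OO)$. So it contains $\sqrt{-3}\,x$ for all $x\in\OO$ of norm $2$. This proves \eqref{eq:claim}.

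Let $\varepsilon_{\mu\nu}$ denote the matrix units. The ring $R\OO$ contains $\zeta a_1+\bar\zeta b_1-a_1b_1=\varepsilon_{22}$, and hence $\varepsilon_{11}$. Since $a_1b_1$ has order $4$, the ideal $R\PP$ of $R\OO$ contains $1+a_1b_1=\sm{0&\zeta\\-2\bar\zeta&2}$. So it contains $\varepsilon_{12}$, $2\varepsilon_{21}$ and $2\varepsilon_{22}$. By \eqref{eq:claim} we get $h=1-2\varepsilon_{22}\in\UU(\Lambda)$, and for all $t\in\sqrt{-3}\,R$ the matrices $e_{12}(t)$ and $e_{21}(2t)$ are units of $\Lambda$ congruent to $1$ modulo $Je$.

A scalar multiple of $a_1$ lies in $Ge$. So by Lemma~\ref{lem:lift}, for all such $t$ the group $\Gamma$ contains
\[
(h,e_{12}(t))=e_{12}(-2t)\qquad\text{and}\qquad(a_1,e_{12}(t))=e_{12}((\zeta^2-1)t).
\]
As $2$ and $\zeta^2-1$ are coprime in $R$, it follows that $e_{12}(\sqrt{-3}\,R)\leq\Gamma$. In the same way, using $b_1$, we get $e_{21}(2\sqrt{-3}\,R)\leq\Gamma$. Now
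\[
a_\nu=e_{12}((\nu-1)\zeta)\,a_1\qquad\text{and}\qquad b_\nu=e_{21}(-2(\bar\nu-1)\zeta)\,b_1,
\]
so $\Delta_3\leq\Gamma\langle\zeta\rangle\leq\GL_2(R)$. By Proposition~\ref{prop:Delta3}, the group $\Gamma\langle\zeta\rangle$ has property \FR. It equals $\Gamma$ or $\Gamma\times\langle\zeta\rangle$, so $\Gamma$ has \FR too.
\end{proof}

\subsection{Components coming from $G_{384,618}$}
In this case the ideal $Je$ depends on the way in which $G$ maps onto $\SL(2,3)$. The next lemma is the source of the groups $X_r$.

\begin{lemma}\label{lem:Xr}
Let $\theta\colon G\to W$ be an epimorphism and put $\alpha=\sigma\theta\colon G\to A_4$. Let $N$ be the intersection of the kernels of all epimorphisms $G\to\SL(2,3)$, with $N=G$ if there are none. If $\alpha(N)=1$, then $G$ maps onto $X_r$ for some $r\geq1$.
\end{lemma}

\begin{proof}
Choose epimorphisms $\rho_1,\dots,\rho_r\colon G\to\UU(\OO)$ with $\bigcap\ker\rho_\nu\leq\ker\alpha$ and $r$ minimal. Then $r\geq1$. Let $\bar\rho_\nu\colon G\to A_4$ be their reductions modulo $2\OO$. The group $\bigcap\ker\bar\rho_\nu$ is central modulo $\bigcap\ker\rho_\nu$, and $A_4$ has trivial center. So $\alpha$ factors through the image $Y$ of $G$ in $A_4^r$, and we regard $\alpha$ and the $\bar\rho_\nu$ as maps on $Y$. Write $Y=M\rtimes C$, where $M=Y\cap V_4^r$ and $C$ is a Sylow $3$-subgroup with $\alpha(C)=\langle\omega\rangle$.

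Let $M_\nu$ and $M_0$ denote $V_4$, viewed as a simple $\F_2C$-module through $\bar\rho_\nu$ and $\alpha$ respectively. By Maschke's theorem, $\alpha|_M$ extends to $M_1\oplus\dots\oplus M_r$, so
\begin{equation}\label{eq:alpha}
\alpha|_M=\sum_{\nu=1}^r c_\nu\bar\rho_\nu|_M\qquad\text{with }c_\nu\in\operatorname{Hom}_C(M_\nu,M_0).
\end{equation}
Not all $c_\nu$ vanish. If $c_\nu\neq0$, then $c_\nu$ is an isomorphism, and $\bar\rho_\nu|_C$ and $\alpha|_C$ have the same kernel. Hence $\ker\alpha$ contains the intersection of those $\ker\bar\rho_\nu$ for which $c_\nu\neq0$. By minimality of $r$, all coefficients in every expression \eqref{eq:alpha} are non-zero. In particular all $M_\nu$ are isomorphic to $M_0$. If $M\neq V_4^r$, there would thus be a relation $\sum d_\nu\bar\rho_\nu|_M=0$ with $d_\nu\in\operatorname{Hom}_C(M_\nu,M_0)$ and some $d_\mu\neq0$. Subtracting $c_\mu d_\mu^{-1}$ times this relation from \eqref{eq:alpha} would produce a zero coefficient. So $M=V_4^r$.

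Each $c_\nu$ extends to an automorphism of $A_4$ which sends $\bar\rho_\nu(g)$ to $\alpha(g)$ for all $g\in C$. Every automorphism of $A_4$ lifts to $\SL(2,3)$. After composing $\rho_\nu$ with such a lift, we have $c_\nu=1$ and $\bar\rho_\nu|_C=\alpha|_C$ for all $\nu$. Then $\rho=(\rho_1,\dots,\rho_r)$ maps $G$ into $T_r$, and $\sigma_r\rho=\alpha$. Moreover $\rho(G)=T_r$, because $M=V_4^r$ is the Frattini quotient of $Q_8^r$.

By \eqref{eq:fiber}, $\theta$ and $\rho$ define a homomorphism $G\to X_r$. It is onto provided that the normal subgroup $K=\theta(\ker\rho)$ of $W$ is all of
\[
\ker\sigma=\{\diag(x,\pm x)\mid x\in Q_8\}\rtimes\langle s\rangle.
\]
The group $W/K$ is a quotient of $T_r$, and so it has no subgroup of index $2$. Hence $K$ contains an element $\diag(x,\pm x)s$. Taking commutators with $\diag(y,1)$, we find that for every $y\in Q_8$ the group $K$ contains one of the matrices $\diag(y,\pm y)$. For $y=i$, a further commutator with $\diag(j,1)$ gives $\diag(-1,1)\in K$, and by normality $\diag(1,-1)\in K$. Thus $K=\ker\sigma$.
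\end{proof}

\begin{proposition}\label{prop:384}
Let $G$ be cut without a quotient in $\FF$, and let $\Q Ge$ be exceptional with $Ge\cong G_{384,618}$. Then $\Gamma$ has property \FR.
\end{proposition}

\begin{proof}
By Subsection~\ref{sub:hurwitz} we may identify $\Q Ge$ with $\Ma_2(\HH_2)$ so that $Ge=W$. Put $\theta(g)=ge$, and let $\alpha$ and $N$ be as in Lemma~\ref{lem:Xr}. By that lemma $\alpha(N)$ is a non-trivial normal subgroup of $A_4$. So the iterated commutator subgroup $N_1=((N,G),G)$ satisfies $\alpha(N_1)=V_4$.

The group $\theta(N_1)$ is normal in $W$ and lies in $W'=Q_8^2$. Its image in $V_4^2\cong\F_4^2$ is stable under $\omega$ and $s$. So it is an $\F_4$-subspace which is stable under exchanging the coordinates. It is not contained in the diagonal, which is killed by $\sigma$. As the diagonal is the only stable line, the image is all of $\F_4^2$. Hence $\theta(N_1)=Q_8^2$.

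Since $G$ does not map onto $S_3$, (F2) shows that the image of $G$ in each division component is either $\SL(2,3)$ or nilpotent of class at most $2$. In both cases $N_1$ maps to $1$. Thus $g-1\in J$ for all $g\in N_1$. So $Je$ contains $\diag(x-1,0)$ for all $x\in Q_8$. The elements $x-1$ span $\PP$, and multiplying by $s$ we obtain $\Ma_2(\PP)\subseteq Je$.

Both $j-i$ and $1+j$ have norm $2$, so some $t\in T_2$ conjugates $e_{12}(j-i)$ to $e_{12}(1+j)$. By Lemma~\ref{lem:lift}, $\Gamma$ contains $(t,e_{12}(j-i))=e_{12}(\pi)$. As $\Gamma$ contains $W$, it also contains $e_{21}(\pi)$ and $T_2$. So $\Delta_2\leq\Gamma\leq\GL_2(\OO)$, and Proposition~\ref{prop:Delta2} finishes the proof.
\end{proof}

\section{The unit theorem for property \FA}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (1) implies (2). A finitely generated group with \FA has finite abelianization and is not a non-trivial amalgamated product \cite[I.6.1]{Serre}. So (2) implies (3) by (F1). Theorem~\ref{thm:amalgam} shows that (3) implies (4).

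Assume (4), and let $e$ be a primitive central idempotent of $\Q G$. If $\Q Ge$ is not exceptional, then $\UU(\Z G)e$ has \FR by (F3). If it is exceptional, then $\UU(\Z G)e$ has \FR by (F4) and Propositions~\ref{prop:SL23} and~\ref{prop:384}. Now Lemma~\ref{lem:subdirect} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In view of (F4), and since $|X_r|\geq768$, it suffices to show that $X_r$ is cut and maps onto no other member of $\FF$. Put $n=r+2$ and write $X_r=P\rtimes\langle\omega,s\rangle$ with $P\leq Q_8^n$, as in the introduction.

The commutator of $(i,i,1,1,\dots,1)$ and $(j,1,j,1,\dots,1)$ is $z=(-1,1,\dots,1)$. By symmetry $P'=\{\pm1\}^n$. We identify $P/P'$ with
\[
L_n=\{\eta\in\F_4^n\mid\eta_1+\dots+\eta_n=0\}.
\]
On this space $\omega$ acts as a scalar of order $3$. Therefore $X_r'=P$ and $X_r^{ab}\cong C_6$.

\emph{The group $X_r$ is cut.} The $2$-elements of $X_r$ have order dividing $8$. Every other element is conjugate to $\omega^{\pm1}y$, with $y$ in the group $P'\langle s\rangle\cong D_8\times C_2^r$ of $2$-elements centralizing $\omega$. So the criterion of Subsection~\ref{sub:cut} has to be checked only for elements $g$ of order $8$ or $12$. In the first case $g\in Ps$ and $g^4=(-1,-1,1,\dots,1)$, so that $zgz^{-1}=g^5$. In the second case $g=\omega^{\pm1}y$ is conjugate to $\omega^{\pm1}y^{-1}=g^7$. In both cases the criterion holds.

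\emph{The group $X_r$ has no quotient in $\FF_0$.} Its Sylow $2$-subgroup is normal, which excludes $S_3$ and $G_{240,90}$. The other six groups map onto $C_2\times C_2$, whereas $X_r^{ab}$ is cyclic.

\emph{If $X_r$ maps onto $X_{r'}$, then $r=r'$.} Put $n'=r'+2$. After composing with an inner automorphism, the epimorphism sends $\omega$ to $\omega^{\pm1}$. It respects the derived series. So it induces a linear or antilinear surjection $L_n\to L_{n'}$, as well as a homomorphism $\{\pm1\}^n\to\{\pm1\}^{n'}$, and the two are compatible with squaring. Squaring is the map $L_n\to\F_2^n$, $\eta\mapsto(\eta_1^3,\dots,\eta_n^3)$. Applying the Frobenius automorphism to the coordinates if necessary, we obtain linear forms $\ell_1,\dots,\ell_{n'}$ on $L_n$ and subsets $S_\mu\subseteq\{1,\dots,n\}$ such that
\[
\ell_1+\dots+\ell_{n'}=0\qquad\text{and}\qquad\ell_\mu(\eta)^3=\sum_{\nu\in S_\mu}\eta_\nu^3\quad(\eta\in L_n).
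\]
Any two of the $\ell_\mu$ are linearly independent, as $n'\geq3$. In particular no $S_\mu$ is empty.

Suppose that $S_\mu$ contains two indices, say $1$ and $2$. On the plane $\{(x,y,x+y,0,\dots,0)\}$ the sum over $S_\mu$ is $x^3+y^3$ or $x^3+y^3+(x+y)^3$. Either function vanishes on exactly three of the five lines of this plane, whereas $\ell_\mu$ vanishes on one or on all five. So each $S_\mu$ is a singleton, and the $\ell_\mu$ are non-zero multiples of $n'$ distinct coordinate functions. These are linearly dependent on $L_n$, which forces $n'=n$.

Finally, by Theorem~\ref{thm:A} and what we have just shown, $\UU(\Z X_r)$ does not have \FA, while $\UU(\Z H)$ has \FA for every proper quotient $H$ of $X_r$. So every list of forbidden quotients has to contain all $X_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $G$ has a quotient in $\FF$, then Theorem~\ref{thm:amalgam} gives (3), which excludes (1) and (2). Otherwise $\UU(\Z G)$ has \FR by Theorem~\ref{thm:A}, and \eqref{eq:BJJKT} decides between (1) and (2). By (F4) and a comparison of orders, the cut groups $\SL(2,3)$ and $G_{384,618}$ have no quotient in $\FF$.
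\end{proof}

Unlike \HFA, property \FA cannot be tested on the orders $\Z Ge$.

\begin{corollary}\label{cor:components}
Let $G=X_r$. For every primitive central idempotent $e$ of $\Q G$, the group $\UU(\Z Ge)$ has property \FR, and so does the unit group of every order of $\Q Ge$ containing $\Z Ge$. Nevertheless $\UU(\Z G)$ is a non-trivial amalgamated product.
\end{corollary}

\begin{proof}
The center of $X_r$ is not cyclic, so $H=Ge$ is a proper quotient of $X_r$. By Theorems~\ref{thm:A} and~\ref{thm:B}, $\UU(\Z H)$ has \FR. Its image in $\Q Ge$ has finite index in each of the unit groups in question. The last assertion is Theorem~\ref{thm:amalgam}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:A} decides when $\UU(\Z G)$ splits at all. It does not decide for which cut groups in case (3) of Corollary~\ref{cor:C} the unit group is in addition an HNN extension, that is, has infinite abelianization. Both possibilities occur \cite{BMM}. For groups which are not cut, $\UU(\Z G)$ is always an HNN extension, and we make no claim about the converse of Theorem~\ref{thm:amalgam}.
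\end{remark}

\end{document}
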